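\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\RP}{\operatorname{Re}}
\newcommand{\IP}{\operatorname{Im}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}

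\begin{document}

\title[Flows sheared in two directions]{On Rayleigh's criterion and the spectra of the Euler equation linearized at flows sheared in two directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability criteria of Rayleigh and Fj\o rtoft are extended to unidirectional flows $U(x_2,x_3)$ of the 3-dim Euler equation in a duct of arbitrary smooth cross section, with $U$ constant on each wall. Let $U_{nn}$ and $U_{\tau\tau}$ be the entries of the Hessian of $U$ normal and tangent to its level curves. We prove a.) spectral stability if $U_{nn}\le -|U_{\tau\tau}|$ everywhere, or more generally if $(U-c_0)(U_{nn}\pm U_{\tau\tau})\ge0$ for some $c_0$, where the coefficient of $U_{\tau\tau}$ is optimal; b.) for flows without critical points, the stability of short waves and necessary conditions for limiting neutral modes; c.) for the same flows, a stability criterion in terms of two scalar integrals along each gradient line, which reduces to the sharp criterion for planar flows; d.) the exact number of unstable modes for a class of inflectional flows. In particular, the laminar flow driven by sliding a convex cylinder inside another one, and the Poiseuille flow in any nearly circular pipe, are spectrally stable at all wave numbers.
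\end{abstract}
\maketitle

\section{Introduction}

Consider an ideal incompressible fluid in a straight duct $\R\times D$, whose points are written as $(x_1,y)$, $y=(x_2,x_3)$. The cross section $D$ is a bounded, connected, smooth open subset of $\R^2$ or of $\R\times(\R/L\mathbb Z)$. The second choice covers channels which are periodic in the spanwise direction. The components of $\p D$ are called the walls, and $\nu$ is their unit normal. The velocity $v$ and the pressure $p$ solve
\begin{subequations}\label{E:Euler}
\begin{align}
&\p_t v+(v\cdot\nabla)v+\nabla p=0,\qquad \nabla\cdot v=0, && y\in D,\\
&v\cdot\nu=0, && y\in\p D.
\end{align}
\end{subequations}
Every function $U$ on $D$ gives a stationary solution $v_*=(U(y),0,0)^T$. If $U$ depends only on $x_2$, Rayleigh's theorem says that growing modes require an inflection point. The purpose of this paper is to find what replaces this theorem, and its classical refinements, when $U$ depends on both transverse variables. Unless stated otherwise we assume
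\be\tag{{\bf H}}
U\in C^\infty(\overline D)\ \text{ is not constant, and its restriction to each wall is constant.}
\ee
The second condition holds whenever the profile obeys the no-slip condition on fixed or sliding walls. We write $u_-=\min U$, $u_+=\max U$, and $\Gamma_u=\{U=u\}$. The flow is called {\it monotone} if $\nabla U\neq0$ on $\overline D$.

\subsection{Linearization and the spectral problem}

The linearization of \eqref{E:Euler} at $v_*$ is
\be\label{E:LEuler}
\p_t v+U\p_{x_1}v+(v\cdot\nabla U)e_1+\nabla p=0,\qquad \nabla\cdot v=0,\qquad v\cdot\nu|_{\p D}=0.
\ee
It acts separately on each Fourier mode $e^{ikx_1}v(y)$. Solutions with $k=0$ grow at most linearly, and $-k$ is related to $k$ by conjugation, so we take $k>0$. Let $\CH_k$ be the orthogonal complement of $\{(ikf,\nabla f)\mid f\in H^1(D)\}$ in $L^2(D,\C^3)$, and $\mathbb P_k$ the orthogonal projection onto it. Then \eqref{E:LEuler} becomes $\p_tv=-ik\CL_kv$, with the bounded operator
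\[
\CL_kv=\mathbb P_k\big(Uv+(ik)^{-1}(v\cdot\nabla U)e_1\big),\qquad v\in\CH_k .
\]
For $c\notin[u_-,u_+]$, the equation $\CL_kv=cv$ means that
\[
(v_2,v_3)=-\frac{\nabla p}{ik(U-c)},\qquad v_1=-\frac{ikp+v\cdot\nabla U}{ik(U-c)}
\]
for some $p\in H^1(D)$. The constraint $v\in\CH_k$ is then the well-known pressure equation
\be\label{E:p}
\nabla\cdot\Big(\frac{\nabla p}{(U-c)^2}\Big)=\frac{k^2p}{(U-c)^2}\ \text{ in } D,\qquad \p_\nu p=0\ \text{ on }\p D,
\ee
whose solutions are smooth in $\overline D$. In particular, non-real eigenvalues come in conjugate pairs.

\begin{definition}
A pair $(k,c)$ with $k>0$ and $c_I=\IP c>0$ is an unstable mode if \eqref{E:p} has a non-trivial solution. The number of such $c$, counted with their algebraic multiplicities as eigenvalues of $\CL_k$, is denoted by $N(k)$. A pair $(k,c)\in(0,\infty)\times\R$ is a limiting neutral mode if it is a limit of unstable modes. The flow is spectrally stable if it has no unstable modes.
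\end{definition}

Where $\nabla U\ne0$, let $n=\nabla U/|\nabla U|$, $\tau=n^\perp$, $U_{nn}=\nabla^2U(n,n)$, and $U_{\tau\tau}=\nabla^2U(\tau,\tau)$. Thus $U_{\tau\tau}/|\nabla U|$ is the curvature of the level curve. The role of the second derivative of a planar profile will be shared by the two functions
\be\label{E:kappa}
\kappa_\pm=\frac{U_{nn}\pm U_{\tau\tau}}{|\nabla U|^2}.
\ee
They enter through the following quadratic form on a regular level set, where $ds$ is arc length:
\be\label{E:B}
B_{k,u}[\phi]=\int_{\Gamma_u}\big(\kappa_+|\p_\tau\phi|^2+k^2\kappa_-|\phi|^2\big)\frac{ds}{|\nabla U|},\qquad \phi\in H^1(\Gamma_u).
\ee

\subsection{Main results}

In informal terms, we show the following.
\begin{itemize}
\item The inflection points of a planar profile are replaced by the region $\{|U_{nn}|\le|U_{\tau\tau}|\}$. The absence of inflection along the gradient direction does not imply stability.
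\item For monotone flows, unstable modes can only be created at real speeds which pass an explicit test. The test involves one-dimensional integrals and does not depend on $k$.
\item If both $\kappa_\pm$ change sign across the same level curve in the destabilizing way, then $N(k)$ is the Morse index of a quadratic form.
\end{itemize}

The first theorem is the extension of the criteria of Rayleigh and Fj\o rtoft. Its first part makes no assumption on the critical points of $U$ or on the topology of $D$.

\begin{theorem}\label{T:Rayleigh}
The following hold.
\begin{enumerate}
\item Suppose that, for some $c_0\in\R$,
\be\label{E:Fj}
(U-c_0)\kappa_+\ge0\ \text{ and }\ (U-c_0)\kappa_-\ge0\quad\text{ on }\{\nabla U\neq0\}.
\ee
Then $U$ is spectrally stable. In particular this is the case if $U_{nn}\le-|U_{\tau\tau}|$ on all of $\{\nabla U\ne0\}$, or if $U_{nn}\ge|U_{\tau\tau}|$ on all of it.
\item Let $k>0$. Suppose that $\nabla U\ne0$ on $\{U\neq c_0\}$ and that $(u-c_0)B_{k,u}\ge0$ for all $u\ne c_0$. Then $N(k)=0$.
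\item For every $\ep\in(0,1)$ and $\sigma\in\{1,-1\}$, there is a spectrally unstable monotone flow such that
\[
\sigma U_{\tau\tau}>0\quad\text{and}\quad U_{nn}<-(1-\ep)|U_{\tau\tau}|\quad\text{ on }\overline D.
\]
For $\sigma=-1$ its Hessian is negative definite.
\end{enumerate}
\end{theorem}

\begin{remark}
a.) If $U=U(x_2)$, then $U_{\tau\tau}=0$ and (1) consists of the theorems of Rayleigh and Fj\o rtoft. If $U=U(r)$, $r=|y|$, then $\kappa_\pm$ have the signs of $U_{rr}\pm U_r/r$. One recovers the monotonicity of $rU_r/(m^2+k^2r^2)$ required in \cite{Ray1892,BG62}, for all $k$ and all azimuthal numbers $m$. \\
b.) By (3), the cone $\{U_{nn}\le-|U_{\tau\tau}|\}$ cannot be widened on either side. \\
c.) The condition on the walls in {\rm({\bf H})} cannot be dropped, see Remark \ref{R:examples}.
\end{remark}

The second theorem allows $\kappa_\pm$ to change sign in an arbitrary way. If $U$ is monotone, each gradient line $\gamma$ joins the two walls and can be parametrized by $u=U\in[u_-,u_+]$ (Lemma \ref{L:layer}). For $c\in(u_-,u_+)$ let
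\be\label{E:P}
\rho^\pm_\gamma(u)=\exp\Big(-\int_{u_-}^u\kappa_\pm(\gamma(s))\,ds\Big),\qquad
P_\gamma^\pm(c)=\lim_{\ep\to0+}\int_{u_-}^{u_+}\frac{\rho_\gamma^\pm(u)\,du}{(u-c-i\ep)^2}.
\ee
Let $\CP(c)\subset\C$ be the convex hull of the numbers $P_\gamma^\pm(c)$, over both signs and all $\gamma$.

\begin{theorem}\label{T:monotone}
Assume that $U$ is monotone.
\begin{enumerate}
\item $N(k)=0$ for all large $k$. On any interval in $(0,\infty)$ which contains no wave number of a limiting neutral mode, $N$ is finite and constant. If $N(k_1)>0$, then there is a limiting neutral mode with $k>k_1$.
\item Every limiting neutral mode $(k,c)$ satisfies
\begin{enumerate}
\item $u_-<c<u_+$, and $B_{k,c}[\phi_0]=0$ for some $\phi_0\in H^1(\Gamma_c)\setminus\{0\}$;
\item $\CP(c)$ contains a positive real number.
\end{enumerate}
\item $U$ is spectrally stable if $\CP(c)\cap(0,\infty)=\emptyset$ for all $c\in(u_-,u_+)$. It is also spectrally stable if, for both signs,
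\be\label{E:third}
\kappa_\pm^2-\frac{\nabla U\cdot\nabla\kappa_\pm}{|\nabla U|^2}\le\frac6{(u_+-u_-)^2}\quad\text{ in } D.
\ee
\end{enumerate}
\end{theorem}

\begin{remark}
a.) If $U=U(x_2)$, then $\CP(c)$ is a single point, a positive multiple of $\int(U-c-i0)^{-2}dx_2$. The first condition in (3) becomes that of Rosenbluth and Simon \cite{RS64}. For monotone planar flows with non-degenerate inflection points it is also necessary for stability, see \cite{RS64,Lin05,HMH14}. \\
b.) Condition \eqref{E:third} holds in a $C^3$ neighborhood of the plane Couette flow whose size does not depend on the spanwise period. It gives an explicit lower bound on the size of an unstable streak.
\end{remark}

Next we give sufficient conditions for instability. For a monotone flow and $v\in\CH_k$, let $\phi_v$ be defined by solving, on each level curve,
\be\label{E:phi}
-\p_\tau\Big(\frac{\p_\tau\phi_v}{|\nabla U|}\Big)+\frac{k^2\phi_v}{|\nabla U|}=v\cdot n .
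\ee

\begin{theorem}\label{T:unstable}
The following hold.
\begin{enumerate}
\item Suppose $U$ is monotone and $\kappa_\pm=-(U-c_0)K_\pm$, where $c_0\in(u_-,u_+)$ and $K_\pm$ are smooth and positive on $\overline D$. Then, for every $k>0$, $N(k)$ is finite and equals the Morse index of
\be\label{E:Morse}
\int_D\Big(|v|^2-K_+|\p_\tau\phi_v|^2-k^2K_-|\phi_v|^2\Big)dy,\qquad v\in\CH_k.
\ee
\item Let $U\in C^\infty(\overline D)$, not necessarily satisfying {\rm({\bf H})}. If $\int_D(U-c_*)^{-2}dy=0$ and $\IP c_*>0$, then for all small $k>0$ there are unstable modes $(k,c(k))$, with $c(k)\to c_*$ as $k\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:examples}
a.) Statement (2) justifies the classical long wave relation, cf. \cite{Ho68}. By Hurwitz's theorem, it applies whenever the distribution of the values of $U$ is close enough to $\frac12(\delta_1+\delta_{-1})$, because $(1-c)^{-2}+(1+c)^{-2}$ vanishes at $c=i$. For instance, $U=x_2$ is unstable in a domain made of two small equal discs centered at $(\pm1,0)$ and a very thin neck, although $\kappa_\pm=0$. \\
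b.) Let $D=(-1,1)\times(\R/L\mathbb Z)$. Take any smooth $\Phi$ which is odd in $x_2$ with $\p_{x_2}\Phi>0$ and $\Phi(1,\cdot)=1$, and let $U=\operatorname{erf}(\lambda\Phi)$. Then $\kappa_\pm$ are positive multiples of $\Phi_{nn}\pm\Phi_{\tau\tau}-2\lambda^2\Phi|\nabla\Phi|^2$. The functions $\Phi_{nn}$ and $\Phi_{\tau\tau}$ are odd in $x_2$, hence smooth multiples of $\Phi$. So (1) applies for large $\lambda$, and these flows are unstable by a.).
\end{remark}

Finally, we apply the above criteria to two families of laminar profiles of the Navier--Stokes equation.

\begin{theorem}\label{T:laminar}
The flow $U$ is spectrally stable in each of the following cases.
\begin{enumerate}
\item $D=D_0\setminus\overline{D_1}$, where $D_1\Subset D_0\subset\R^2$ are convex, and $\Delta U=0$.
\item $D\subset\R^2$ is convex and $|\nabla^2U+2I|+\operatorname{diam}(D)|\nabla^3U|\le\ep_0$ in $D$, where $\ep_0>0$ is an absolute constant.
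\end{enumerate}
\end{theorem}

\begin{remark}
By the Schauder estimates, (2) covers the Poiseuille flow $-\Delta U=4$, $U|_{\p D}=0$, whenever $\p D$ is $C^4$ close to the unit circle. This does not follow from Theorem \ref{T:Rayleigh}(1). For example, in a non-circular elliptic pipe $\kappa_-$ changes sign on every level curve.
\end{remark}

\subsection{Backgrounds and discussions}\ 

$\bullet$ {\it Planar and axisymmetric flows.} Here the variables separate and \eqref{E:p} reduces to an ordinary differential equation. The classical results include
\begin{itemize}
\item the necessary conditions for instability of Rayleigh \cite{Ray1880,Ray1892} and Fj\o rtoft \cite{Fj50};
\item Howard's semicircle theorem \cite{How61};
\item the bifurcation of unstable modes from inflection values, found by Tollmien \cite{To35}, and the continuation of these modes in $k$ by Lin \cite{Lin03};
\item sharp criteria for monotone profiles \cite{RS64,BM99,Lin05,HMH14}, which are related to Penrose's criterion for plasmas \cite{Pe60}.
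\end{itemize}

$\bullet$ {\it Flows sheared in two directions.} Equation \eqref{E:p} governs the secondary instability of G\"ortler vortices \cite{HH91} and the inviscid instability of streaks. The latter is one step of the self-sustaining process in wall bounded flows \cite{Wa97} and a route to transition in boundary layers \cite{ABBH01}. The equation has been studied mainly by numerical and asymptotic methods. The general results known to us are bounds of semicircle type and on growth rates \cite{Ec63,Ho68,Li11}, the long wave analysis of \cite{Ho68}, and a condition for limiting neutral modes which Deguchi \cite{De19} derived by large Reynolds number asymptotics. Theorem \ref{T:monotone}(2a) should be regarded as a rigorous counterpart of this last condition.

Deguchi, Hirota, and Dowling \cite{DHD24} list the extension of the planar theory to such flows as an open problem. They observe that the Rayleigh--Fj\o rtoft condition is often invoked in this setting although it has only been justified in idealized ones, and that necessary conditions for neutral modes are lacking. They also point to \cite{UN06}, where inflection along the steepest direction was used to detect instability in ducts. Theorem \ref{T:Rayleigh} gives the correct form of the Rayleigh--Fj\o rtoft condition and shows that the curvature of the level curves cannot be left out. To our knowledge, no criterion of inflection type had been proved for general profiles of two variables. Theorems \ref{T:monotone} and \ref{T:unstable}(1) extend the results of Rosenbluth--Simon and of Tollmien--Lin type.

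$\bullet$ {\it The method.} Our scheme is taken from the work of Liu and Zeng \cite{LZ23} on water waves at monotone shear flows, see also \cite{Lin03}. One starts where the spectrum is known, follows the unstable modes by an index as a parameter varies, identifies the real speeds at which the index can jump, and computes the jump in a whole neighborhood of such a speed. In \cite{LZ23} this rests on the scalar Rayleigh equation. The new observation here is that the velocity normal to the level curves of $U$ still satisfies a closed equation. In coordinates given by level curves and gradient lines, it is exactly a Rayleigh equation with operator coefficients,
\[
-(Q\psi')'+\alpha\psi+\frac{Q'}{u-c}\psi=0,\qquad '=\p_u,
\]
where $Q(u)$ is the solution operator of \eqref{E:phi} on $\Gamma_u$ in these coordinates. Theorem \ref{T:Rayleigh}(1)(2) follows directly from this equation. The remaining results use the index, together with an identity for the singular neutral modes (Lemma \ref{L:identity}) which replaces the Sturm--Liouville theory.

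$\bullet$ {\it What is not covered.} Spectral stability does not exclude algebraic growth, which occurs even for planar flows \cite{EP75}. Outside the class of Theorem \ref{T:unstable}(1), we do not claim a condition which is both necessary and sufficient. Poiseuille flows in pipes far from circular are not decided here.\\

\noindent{\bf Notations.} We write $\T=\R/2\pi\mathbb Z$, $\C_+=\{c_I>0\}$, and $'=\p_u$. The product $\langle f,g\rangle=\int_\T f\bar g\,d\theta$ also denotes the duality between $H^{-1}(\T)$ and $H^1(\T)$. For an operator or a function $M$ on $\T$, $M[f]=\langle Mf,f\rangle$. A bounded sesquilinear form $F$ on a Hilbert space is identified with an operator into the antidual space, and $F[\psi]=F(\psi,\psi)$.

\section{Preliminary analysis}

In this section we derive the operator valued Rayleigh equation and set up the index.

\subsection{Level curves and gradient lines}

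Let $V=\nabla U/|\nabla U|^2$. A {\it layer} is a subset of $\overline D\cap\{\nabla U\ne0\}$ which is the image of a smooth embedding $Y$ of some $[a,b]\times\T$ with
\[
U(Y(u,\theta))=u,\qquad \p_uY=V(Y).
\]

\begin{lemma}\label{L:layer}
Let $b\in(u_-,u_+)$ be a regular value of $U$ which is not taken on the walls. Suppose that either $\nabla U\neq0$ on $\{U\le b\}$, or $U_{nn}\le0$ on $\{U\le b,\ \nabla U\ne0\}$. Then $\{U\le b\}$ is a finite disjoint union of layers, each bounded by a wall and a component of $\Gamma_b$. If $U$ is monotone, then $\overline D$ is a layer.
\end{lemma}

\begin{proof}
The set $\Gamma_b$ is a finite union of closed curves in $D$. Move one of them by the flow of $-V$, along which
\[
\tfrac d{dt}U=-1,\qquad \tfrac d{dt}|\nabla U|^2=-2U_{nn}.
\]
Under either assumption $|\nabla U|$ stays bounded away from zero. Since $U$ is bounded, the curve touches a wall at a first finite time. At that time it is an embedded closed curve of regular points in a level set, hence a component of that level set. As $U$ is constant on the wall, the curve coincides with the wall.

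The region swept out is a layer, and it is open and closed in $\{U\le b\}$. What remains of $\{U\le b\}$ after removing all these layers is closed and does not meet $\Gamma_b$, so it is also open in $\overline D$. It is empty because $\overline D$ is connected. If $U$ is monotone, we flow in both directions and obtain a layer which is open and closed in $\overline D$.
\end{proof}

In a layer the coordinates $(u,\theta)$ are orthogonal. The metric is $h^2du^2+\ell^2d\theta^2$, where $h=|\nabla U|^{-1}$ and $\ell=|\p_\theta Y|$. Let
\[
\alpha=h/\ell,\qquad \beta=h\ell,\qquad\text{so that}\quad dy=\beta\,du\,d\theta,\quad \alpha\beta=|\nabla U|^{-2}.
\]
Liouville's formula gives $(\log\beta)'=\nabla\cdot V=-\kappa_-$, while $(\log\alpha\beta)'=-2U_{nn}/|\nabla U|^2=-\kappa_+-\kappa_-$. Therefore
\be\label{E:ab}
\alpha'=-\kappa_+\alpha,\qquad \beta'=-\kappa_-\beta .
\ee

\subsection{The operator valued Rayleigh equation}

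For each $u$, define the positive operators
\[
q(u)=-\p_\theta\,\alpha\,\p_\theta+k^2\beta:\ H^1(\T)\to H^{-1}(\T),\qquad Q(u)=q(u)^{-1}.
\]
They depend smoothly on $u$ and $k>0$. From $Q'=-Qq'Q$ and \eqref{E:ab},
\be\label{E:Q'}
Q'[f]=-q'[Qf]=B_{k,u}[Qf].
\ee

\begin{lemma}\label{L:Ray}
Let $c\notin\R$ and let $p$ solve \eqref{E:p}. In any layer, $\psi=\dfrac{p'}{\alpha(u-c)}=\dfrac{\ell\,\p_np}{u-c}$ satisfies
\be\label{E:Ray}
p=Q\big((u-c)\psi'-\psi\big),\qquad -(Q\psi')'+\alpha\psi+\frac{Q'\psi}{u-c}=0 .
\ee
\end{lemma}

\begin{proof}
In the coordinates $(u,\theta)$, equation \eqref{E:p} reads $\big(\psi/(u-c)\big)'=qp/(u-c)^2$, which is the first identity. Differentiating that identity gives $\alpha(u-c)\psi=p'=(u-c)(Q\psi')'-Q'\psi$.
\end{proof}

For the rest of this section $U$ is monotone, and integrals in $u$ are over $[u_-,u_+]$. Let
\[
X=\big\{\psi\in L^2((u_-,u_+)\times\T)\ \big|\ \psi'\in L^2_uH^{-1}_\theta,\ \psi(u_\pm)=0\big\},
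\]
\[
\CA(\psi,\varphi)=\int\big(\langle Q\psi',\varphi'\rangle+\langle\alpha\psi,\varphi\rangle\big)du,\qquad \|\psi\|^2=\CA[\psi].
\]
This is a Hilbert space, and different $k>0$ give equivalent norms. Let $|f|_-^2=\langle(k^2-\p_\theta^2)^{-1}f,f\rangle$. Since $\alpha$ and $\beta$ are smooth and positive, there is $C$ independent of $k$ such that
\be\label{E:Q-bound}
Q[f]\ge C^{-1}|f|_-^2,\qquad |\langle\p_u^jQf,g\rangle|\le C|f|_-|g|_-,\quad j=0,1,2.
\ee
Consequently, with $\|\psi\|_-^2=\int|\psi|_-^2du$,
\be\label{E:embed}
\sup_u|\psi(u)|_-+\|\psi'\|_-+k\|\psi\|_-\le C\|\psi\|.
\ee
The embedding $X\subset L^2_uH^{-1}_\theta$ is compact. Indeed, expand in a sine series in $u$ with index $j$ and a Fourier series in $\theta$ with index $m$. The two squared norms are equivalent to those with the weights $1+j^2/(1+m^2)$ and $1/(1+m^2)$, whose ratio is $1+m^2+j^2$.

\begin{lemma}\label{L:Cauchy}
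Let $M(u):H^{-1}(\T)\to H^1(\T)$ be symmetric and $C^1$ in $u$, with $|M[f]|+|M'[f]|\le C_M|f|_-^2$. The form
\[
\CC_M(c)(\psi,\varphi)=\int\frac{\langle M\psi,\varphi\rangle}{u-c}du,\qquad c\in\C_+,
\]
is holomorphic in $c$ and extends to a norm continuous family of compact operators on $\overline{\C_+}$. It satisfies
\[
\|\CC_M(c)\|\le CC_M\min\big\{k^{-\frac12},\ \operatorname{dist}(c,[u_-,u_+])^{-1}\big\},
\]
with $C$ independent of $k$. For $c\in\R$, with $\psi$ extended by zero,
\be\label{E:Plemelj}
\CC_M(c)[\psi]=\mathrm{P.V.}\int\frac{M[\psi]}{u-c}du+i\pi M[\psi]\big|_{u=c}.
\ee
\end{lemma}

\begin{proof}
Extended by zero, $g=\langle M\psi,\varphi\rangle$ belongs to $H^1(\R)$. By \eqref{E:embed},
\[
|g|_{L^2}\le CC_M\|\psi\|_-\|\varphi\|,\qquad |g|_{L^1}+|g'|_{L^2}\le CC_M\|\psi\|\|\varphi\|.
\]
The $L^1$ bound gives the estimate by the distance. With $\hat g(\xi)=\int e^{-iu\xi}g\,du$ we have
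\[
\int\frac{g\,du}{u-c}=i\int_0^\infty e^{ic\xi}\hat g(\xi)\,d\xi .
\]
On $\overline{\C_+}$ the right side is bounded by $C|g|_{L^2}^{1/2}|g'|_{L^2}^{1/2}$, and its $C^{1/2}$ seminorm in $c$ is bounded by $C|g'|_{L^2}$. This gives the continuous extension and
\[
|\CC_M(c)(\psi,\varphi)|\le CC_M\|\psi\|_-^{\frac12}\|\psi\|^{\frac12}\|\varphi\|.
\]
Both the compactness and the factor $k^{-1/2}$ follow. Formula \eqref{E:Plemelj} is Plemelj's formula for $g$.
\end{proof}

The weak form of the Rayleigh equation \eqref{E:Ray} is $F(k,c)\psi=0$, where
\be\label{E:F}
F(k,c)=\CA+\CC_{Q'}(c),\qquad k>0,\quad c\in\overline{\C_+}.
\ee
By Lemma \ref{L:Cauchy} and the linearity of $\CC_M$ in $M$, this operator is Fredholm of index zero and jointly norm continuous in $(k,c)$.

\subsection{Basic properties of eigenvalues}

We use the argument principle for operators \cite{GS71}, \cite[Chapter XI]{GGK90}, in the following form. Let $G(c)$ be a holomorphic family of Fredholm operators on a connected open set, invertible at some point. The points where it is not invertible, which we call its roots, are isolated, and each has a finite positive multiplicity with these properties.
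\begin{itemize}
\item It is unchanged if $G$ is multiplied on either side by an invertible holomorphic family, or if an invertible direct summand is added.
\item For $G(c)=T-c$ it is the algebraic multiplicity of the eigenvalue. For matrices it is the order of the zero of $\det G$.
\item Let $\Ind(G,\Omega)$ be the total multiplicity in a bounded, piecewise smooth domain $\Omega$. It is finite and constant along any deformation which is jointly norm continuous on $\overline\Omega$ and invertible on $\p\Omega$.
\end{itemize}

\begin{lemma}\label{L:reduction}
The eigenvalues of $\CL_k$ in $\C_+$ are the roots of $F(k,\cdot)$, with the same multiplicities.
\end{lemma}

\begin{proof}
For $v\in L^2(D,\C^3)$, let $\psi=\Pi v=\ell\,v\cdot n$. In the coordinates $(u,\theta)$, the condition $v\in\CH_k$ means
\be\label{E:div}
\psi'=-\p_\theta(h\,v\cdot\tau)-ik\beta v_1,\qquad\psi(u_\pm)=0.
\ee
Hence $\Pi:\CH_k\to X$ is bounded. It has the right inverse
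\[
\Lambda\varphi=ikf e_1+\ell^{-1}\varphi\, n+\ell^{-1}(\p_\theta f)\,\tau,\qquad f=Q\varphi'.
\]
By \eqref{E:div}, for $v\in\CH_k$ and almost every $u$,
\be\label{E:slice}
\int_\T v\cdot\overline{\Lambda\varphi}\,\beta\,d\theta=\langle\alpha\psi,\varphi\rangle+\langle Q\psi',\varphi'\rangle.
\ee
Integration in $u$ gives $(v,\Lambda\varphi)_{L^2}=\CA(\Pi v,\varphi)$. Thus $\Lambda$ is an isometry and
\be\label{E:split}
\CH_k=\ker\Pi\oplus\Lambda X\quad\text{orthogonally.}
\ee
Since $v\cdot\nabla U=\psi/\beta$, formula \eqref{E:slice} also gives
\begin{align*}
\CA\big(\Pi(\CL_k-c)v,\varphi\big)&=\int\Big((u-c)\big(\langle\alpha\psi,\varphi\rangle+\langle Q\psi',\varphi'\rangle\big)-\langle Q\psi,\varphi'\rangle\Big)du\\
&=F(k,c)\big(\psi,(u-\bar c)\varphi\big),
\end{align*}
where the last term was integrated by parts. The right side depends on $v$ only through $\psi$. So $\Pi\CL_k=\CR\Pi$ for a bounded operator $\CR$ on $X$, and $\CA(\CR-c)=(u-c)F(k,c)$.

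If $v\in\ker\Pi$, then $Uv\in\ker\Pi$ and $\CL_kv=Uv$. Hence $\CL_k-c$ is triangular with respect to \eqref{E:split}, with diagonal blocks $U-c$ and $\CR-c$. The multiplications by $U-c$ on $\ker\Pi$ and by $u-c$ on the antidual of $X$ are invertible and holomorphic for $c\in\C_+$. The lemma follows.
\end{proof}

\begin{lemma}\label{L:continuation}
The set $\{k>0\mid N(k)>0\}$ is open and bounded. If no limiting neutral mode has wave number $k_1$, then $N$ is finite and constant near $k_1$. If $(k,c)$ is a limiting neutral mode, then $\ker F(k,c)\ne\{0\}$.
\end{lemma}

\begin{proof}
Openness follows from the invariance of the index in a small disc around a root. By \eqref{E:Q-bound} and Lemma \ref{L:Cauchy}, $\|\CC_{Q'}(c)\|<1$ on $\overline{\C_+}$ for large $k$, and then $F(k,c)$ is invertible.

Unstable modes satisfy $|c|\le|U|_{C^0}+k^{-1}|\nabla U|_{C^0}$. If no limiting neutral mode has wave number $k_1$, the unstable modes with $k$ near $k_1$ therefore have $c$ in a fixed compact subset of $\C_+$. Take $\Omega\Subset\C_+$ containing this set. Then $N(k)=\Ind(F(k,\cdot),\Omega)$ is constant near $k_1$.

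At a limiting neutral mode, $F(k,c)$ is a norm limit of non-invertible operators, so it is not invertible. As its Fredholm index is zero, it has a kernel.
\end{proof}

\section{Eigenvalue distribution of the linearized flows}

We first prove the inequality behind Theorem \ref{T:Rayleigh}. We then study the kernel of $F(k,c)$ for real $c$ and the bifurcation from it. The theorems are proved in the last two subsections.

\subsection{A monotone flux}

In this subsection $U$ need not be monotone.

\begin{lemma}\label{L:flux}
Assume the hypotheses of Theorem \ref{T:Rayleigh}(1) or (2), with $c_0\in[u_-,u_+]$. Let $p$ solve \eqref{E:p} with $c\in\C_+$, and let $e=(|\nabla p|^2+k^2|p|^2)/(U-c)^2$. If $D_*$ is either $\{U<c_0\}$ or $\{U>c_0\}$, then $\nabla U\ne0$ in $D_*$ and
\be\label{E:flux}
\IP\Big((c_0-c)\int_{D_*}e\,dy\Big)\ge c_I\int_{D_*}\frac{|\p_np|^2}{|U-c|^2}dy.
\ee
\end{lemma}

\begin{proof}
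The substitution $(U,c_0,c,p)\to(-U,-c_0,-\bar c,\bar p)$ preserves the hypotheses and the form of \eqref{E:flux}. So we may assume $D_*=\{U<c_0\}\neq\emptyset$.

Let $b\in(u_-,c_0)$ be a regular value not taken on the walls. Under \eqref{E:Fj} we have $2U_{nn}=(\kappa_++\kappa_-)|\nabla U|^2\le0$ at the regular points of $D_*$. Thus Lemma \ref{L:layer} applies under either hypothesis. In each layer of $\{U\le b\}$, take $\psi$ as in Lemma \ref{L:Ray} and let $J(u)=\langle Q\psi',\psi\rangle$. On the wall $n=\pm\nu$, so $\psi$ and $J$ vanish there. By \eqref{E:Ray},
\[
J'=Q[\psi']+\alpha[\psi]+\frac{Q'[\psi]}{u-c},\qquad J=\frac{\langle p,\psi\rangle+Q[\psi]}{u-c}.
\]
We note that
\be\label{E:Im}
\IP\frac{c-c_0}{u-c}=\frac{c_I(u-c_0)}{|u-c|^2},
\ee
and that $(u-c_0)Q'\ge0$ by \eqref{E:Q'}. Hence $\IP\big((c-c_0)J'\big)\ge c_I\,\alpha[\psi]$.

Integrate this from the wall to $u=b$. By \eqref{E:Im} and $b<c_0$, the term $Q[\psi]$ contributes a non-positive amount to $\IP\big((c-c_0)J(b)\big)$, so the inequality remains true without it. Summing over the layers, we obtain
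\[
\IP\Big(\frac{c-c_0}{b-c}\sum\langle p,\psi\rangle\big|_{u=b}\Big)\ge c_I\int_{\{U<b\}}\frac{|\p_np|^2}{|U-c|^2}dy .
\]
On the other hand, multiplying \eqref{E:p} by $\bar p$ and integrating over $\{U<b\}$ gives
\[
\sum\langle\psi,p\rangle\big|_{u=b}=\frac1{b-c}\int_{\Gamma_b}\bar p\,\p_np\,ds=(b-c)\int_{\{U<b\}}e\,dy .
\]
By Sard's theorem we can let $b\uparrow c_0$. Then $(c-c_0)/(b-c)\to-1$, and \eqref{E:flux} follows from $\IP(-\bar w)=\IP w$.
\end{proof}

\subsection{Singular neutral modes}

In this subsection and the next one, $U$ is monotone. Let $c\in(u_-,u_+)$ and let $\phi_0\in H^1(\T)$ satisfy $q'(c)[\phi_0]=0$. An {\it extension} of $\phi_0$ is a smooth map $\phi:[u_-,u_+]\to H^1(\T)$ which equals $\phi_0$ for $u$ near $c$. We associate with it
\be\label{E:J}
E(u)=q[\phi]+\alpha^{-1}[\phi'],\qquad \CJ(\phi)=\int_\R\frac{E(u)-E(c)}{(u-c)^2}du,
\ee
where $E=0$ outside $[u_-,u_+]$. The integral converges because $E'(c)=0$.

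\begin{lemma}\label{L:identity}
Let $c\in\R$ and $\psi\in X$, extended by zero.
\begin{enumerate}
\item If $\psi(c)=0$, then $F(k,c)[\psi]$ is real and $F(k,c)[\psi]\ge\int\alpha[\psi]\,du$.
\item Suppose $c\in(u_-,u_+)$ and $Q'(c)[\psi(c)]=0$. Then, for every extension $\phi$ of $\phi_0=Q(c)\psi(c)$,
\be\label{E:identity}
F(k,c)[\psi]+\CJ(\phi)=\int_{u_-}^{u_+}\bigg(Q\Big[\psi'-\frac{\psi-q\phi}{u-c}\Big]+\alpha\Big[\psi+\frac{\phi'}{\alpha(u-c)}\Big]\bigg)du .
\ee
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (2), where $q'(c)[\phi_0]=0$ by \eqref{E:Q'}. Let $z=u-c$ and
\[
g=Q[\psi-q\phi]=Q[\psi]-2\RP\langle\psi,\phi\rangle+q[\phi].
\]
Its derivative is
\[
g'=Q'[\psi]+2\RP\langle\psi',Q\psi-\phi\rangle-2\RP\langle\psi,\phi'\rangle+(q[\phi])'.
\]
Expanding the two squares and using this formula for the cross terms, the integrand in \eqref{E:identity} equals
\be\label{E:expand}
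Q[\psi']+\alpha[\psi]+\frac{Q'[\psi]}z+\frac{(q[\phi])'}z+\frac{\alpha^{-1}[\phi']}{z^2}-\Big(\frac gz\Big)'.
\ee
We integrate over $|z|>\ep$ and let $\ep\to0$. By \eqref{E:Plemelj}, the first three terms give $F(k,c)[\psi]$. The function $\psi-q\phi\in H^1_uH^{-1}_\theta$ vanishes at $u=c$, so $g=o(|z|)$ and the last term contributes nothing there. At $u_\pm$ we have $g=q[\phi]$. Integrating the fourth term by parts, with the primitive $q[\phi]-E(c)$, the last three terms give
\[
\int_{u_-}^{u_+}\frac{E(u)-E(c)}{z^2}du-E(c)\Big(\frac1{u_+-c}+\frac1{c-u_-}\Big)=\CJ(\phi).
\]
For (1), take $\phi=0$ in \eqref{E:expand}. Now $g/z$ tends to zero at $u_-$, $u_+$, and $c$, for any position of $c\in\R$. So \eqref{E:identity} holds with $\CJ=0$.
\end{proof}

\begin{lemma}\label{L:neutral}
Let $(k,c)$ be a limiting neutral mode. Then $c\in(u_-,u_+)$, and there is $\phi_0\in H^1(\T)\setminus\{0\}$ with $q'(c)[\phi_0]=0$ such that $\CJ(\phi)\ge0$ for all its extensions. The inequality is strict for the constant extension $\phi\equiv\phi_0$.
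\end{lemma}

\begin{proof}
By Lemma \ref{L:continuation} there is $\psi\ne0$ with $F(k,c)\psi=0$. Lemma \ref{L:identity}(1) implies $\psi(c)\ne0$, and hence $c\in(u_-,u_+)$. By \eqref{E:Plemelj}, $\pi Q'(c)[\psi(c)]=\IP F(k,c)[\psi]=0$. Now apply \eqref{E:identity}. If $\phi'=0$, its right side is at least $\int\alpha[\psi]\,du>0$.
\end{proof}

\subsection{Bifurcation analysis}

Fix $k>0$. If $\alpha$ and $\beta$ do not depend on $\theta$, then all our forms split over the subspaces $X_m=\{\psi(u)e^{im\theta}\}\subset X$. In the next lemma $\tilde X$ is either $X$ or, in that case, one of the $X_m$. In the latter case $Q$ stands for the scalar function $(m^2\alpha+k^2\beta)^{-1}$.

\begin{lemma}\label{L:bifurcation}
Suppose $Q'=-(u-c_0)W$, where $c_0\in(u_-,u_+)$ and $W(u)$ is smooth in $u$ and positive definite. Let $\CW[\psi]=\int W[\psi]\,du$. Then the total multiplicity of the roots of $F(k,\cdot)|_{\tilde X}$ in $\C_+$ equals the Morse index of $\CA-\CW$ on $\tilde X$, which is finite.
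\end{lemma}

\begin{proof}
For $t\in[0,1]$, consider on $\tilde X$
\be\label{E:Ft}
F_t(c)=(1-t)\CA+tF(k,c)=\CA-t\CW-t(c-c_0)\CC_W(c).
\ee
Let $N_t$ be the total multiplicity of its roots in $\C_+$, so that $N_0=0$. By Lemma \ref{L:Cauchy}, $F_t(c)$ is invertible for large $|c|$, uniformly in $t$.

Suppose $F_t(c)\psi=0$ with $c\in\R$ and $\psi\ne0$. Then $t>0$, and Lemma \ref{L:identity}(1) gives
\be\label{E:nonzero}
\psi(c)\ne0 .
\ee
The imaginary part of $F_t(c)[\psi]=0$ is $-\pi t(c-c_0)W(c)[\psi(c)]=0$, which forces $c=c_0$. Therefore $N_t$ is finite and locally constant except possibly where $\CA-t\CW$ has a kernel. Since $\CW$ is compact and positive, this happens at finitely many $t_*\in(0,1]$. The dimensions of the kernels with $t_*<1$ add up to the Morse index of $\CA-\CW$. It remains to prove the following.

{\it Claim.} Let $Z=\ker(\CA-t_*\CW)$ and $d=\dim Z$. For $t$ near $t_*$, we have $N_t=N_{t_*}$ if $t<t_*$, and $N_t=N_{t_*}+d$ if $t>t_*$.

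Write $s=t-t_*$ and $\zeta=c-c_0\in\overline{\C_+}$. The form $\CA-t_*\CW$ is block diagonal on $Z\oplus Z^\perp$ and invertible on $Z^\perp$, and $F_t(c)$ differs from it by $O(|s|+|\zeta|)$. We eliminate the $Z^\perp$ component and use a $\CW$-orthonormal basis of $Z$. By \eqref{E:Ft} and the continuity of $\CC_W$, the roots near $c_0$ are, with multiplicity, those of a $d\times d$ matrix function
\[
M(s,\zeta)=sI+\zeta M_0+o(|s|+|\zeta|),\qquad M_0=t_*\,\CC_W(c_0)|_Z .
\]
It is holomorphic for $\IP\zeta>0$ and continuous up to the real axis.

By \eqref{E:Plemelj} and \eqref{E:nonzero}, $\IP M_0[\psi]=\pi t_*W(c_0)[\psi(c_0)]>0$ on $Z\setminus\{0\}$. So the eigenvalues $\mu_1,\dots,\mu_d$ of $M_0$ lie in $\C_+$. It follows that, for a small $\eta>0$,
\[
|(sI+\zeta M_0)^{-1}|\le C(|s|+|\zeta|)^{-1}\quad\text{ if }(s,\zeta)\ne0\text{ and either }\zeta\in\R\text{ or }|s|\le\eta|\zeta|.
\]
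Let $\Omega=\{|\zeta|<\delta,\ \IP\zeta>0\}$ with $\delta$ small. For $s=0$, the only root in $\overline\Omega$ is $\zeta=0$. For $0<|s|\le\eta\delta$ the above bound holds on all of $\p\Omega$. By Rouch\'e's theorem, $\det M(s,\cdot)$ has as many zeros in $\Omega$ as $\prod_j(s+\zeta\mu_j)$. This number is $d$ if $s>0$ and $0$ if $s<0$.

Finally, $F_{t_*}$ is invertible on the boundary of $\C_+\setminus(c_0+\overline\Omega)$. The number of roots in this region is therefore finite and constant for $t$ near $t_*$. This proves the claim and the lemma.
\end{proof}

\subsection{Eigenvalue distribution}

We now prove the first three theorems.\\

\noindent$\bullet$ {\it Proof of Theorem \ref{T:Rayleigh}.}
In (1) and (2), replacing $c_0$ by the nearest point of $[u_-,u_+]$ preserves the hypotheses. Let $p$ solve \eqref{E:p} with $c\in\C_+$, and let $e$ be as in Lemma \ref{L:flux}. Then $\int_De\,dy=0$. On $\{U=c_0\}$,
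\[
\IP\big((c_0-c)e\big)=c_I\,\frac{|\nabla p|^2+k^2|p|^2}{|c_0-c|^2}\ge0 .
\]
Adding the integral of this to the two inequalities \eqref{E:flux}, we obtain $\p_np=0$ on $\{U\ne c_0\}$. Since $\nabla U=0$ almost everywhere on $\{U=c_0\}$, we have $\nabla U\cdot\nabla p=0$ in $D$. Then \eqref{E:p} becomes $\Delta p=k^2p$ with the Neumann condition, so $p=0$. The special cases in (1) correspond to $c_0=u_+$ and $c_0=u_-$.

For (3), let $D=\{1<r<3\}$, $k=1$, and $x=\sigma(r-2)\in[-1,1]$. Take $m=0$ if $\sigma=-1$, and an integer $m$ with $m^2>36/\ep$ if $\sigma=1$. Let $\Xi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\delta\in(0,\frac12)$, define $U(r)$ by
\[
U(2)=0,\qquad U_r=\sigma\,\frac{m^2+r^2}r\,G(x),\qquad G(x)=\exp\Big(-\frac{\ep x^2}{12}-\Xi\Big(\frac x\delta\Big)\Big).
\]
The Hessian is diagonal in the frame $(n,\tau)$, with entries $U_{nn}=U_{rr}$ and $U_{\tau\tau}=U_r/r$. Thus $\sigma U_{\tau\tau}>0$ and
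\[
\frac{U_{nn}}{|U_{\tau\tau}|}=r\frac{G_x}G+\sigma\frac{r^2-m^2}{r^2+m^2}<\frac\ep2-1+\frac\ep2 .
\]
With the polar angle as $\theta$, we have $\alpha=1/(r|U_r|)$ and $\beta=r/|U_r|$, so $Q=G$ on $X_m$. Also $U_x=|U_r|>0$. Hence Lemma \ref{L:bifurcation} applies on $X_m$ with $c_0=0$ and the smooth positive function
\[
W=\frac{G}{UU_x}\Big(\frac{\ep x}6+\frac1\delta\,\dot\Xi\Big(\frac x\delta\Big)\Big),
\]
where $\dot\Xi$ is the derivative of $\Xi$. The functions $G$ and $U_x$ are bounded above and below by positive constants independent of $\delta$. For $\psi=(1-x^2)e^{im\theta}$ we therefore have $\CA[\psi]\le C$. Since $0<U\le C\delta$ for $0<x<\delta$, we also have $\CW[\psi]\ge(C\delta)^{-1}$. So the Morse index is positive for small $\delta$, and Lemmas \ref{L:bifurcation} and \ref{L:reduction} give an unstable mode.
\hfill$\square$\\

\noindent$\bullet$ {\it Proof of Theorem \ref{T:monotone}.}
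The first two assertions of (1) are contained in Lemma \ref{L:continuation}. If $N(k_1)>0$, the same lemma shows that $k_*=\sup\{k\mid N(k)>0\}$ lies in $(k_1,\infty)$. Since $N$ is not constant near $k_*$, there is a limiting neutral mode with this wave number.

Let $(k,c)$ be a limiting neutral mode and let $\phi_0$ be given by Lemma \ref{L:neutral}. As $B_{k,c}=-q'(c)$, this proves (2a). For the constant extension, \eqref{E:ab} gives
\be\label{E:E}
E(u)=\int_\T\Big(\rho^+_\theta(u)\,\alpha(u_-,\theta)|\p_\theta\phi_0|^2+\rho_\theta^-(u)\,k^2\beta(u_-,\theta)|\phi_0|^2\Big)d\theta,
\ee
where the gradient lines are labeled by $\theta$. Since $\int_\R(u-c-i\ep)^{-2}du=0$, dominated convergence yields
\[
0<\CJ(\phi_0)=\lim_{\ep\to0+}\int_{u_-}^{u_+}\frac{E(u)\,du}{(u-c-i\ep)^2}.
\]
An integration by parts shows that the limit in \eqref{E:P} is uniform in $\theta$. By \eqref{E:E}, $\CJ(\phi_0)/E(u_-)$ is thus the barycenter of a probability measure on the compact set $\{P^\pm_\theta(c)\}$. It belongs to $\CP(c)$, which proves (2b). The first assertion of (3) follows from (1) and (2b).

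Now assume \eqref{E:third}. Let $d=u_+-u_-$ and $\lambda^2=6/d^2$. Since $(\rho^\pm_\theta)''=(\kappa_\pm^2-\kappa_\pm')\rho_\theta^\pm$, at a limiting neutral mode the function \eqref{E:E} would satisfy $E''\le\lambda^2E$ and $E'(c)=0$. By variation of constants, $E(u)\le E(c)\cosh\lambda(u-c)$ on $[u_-,u_+]$. The function $(\cosh\lambda z-1)/z^2$ is even and increasing in $|z|$, so
\[
\frac{\CJ(\phi_0)}{E(c)}\le\int_0^d\frac{\cosh\lambda z-1}{z^2}dz-\frac1{u_+-c}-\frac1{c-u_-}\le\frac1d\Big(\sum_{j\ge1}\frac{6^j}{(2j-1)(2j)!}-4\Big).
\]
The series is $3+0.5+0.06+\dots<3.6$, which contradicts $\CJ(\phi_0)>0$. There are thus no limiting neutral modes, and $U$ is spectrally stable by (1).
\hfill$\square$\\

\noindent$\bullet$ {\it Proof of Theorem \ref{T:unstable}.}
Under the assumptions of (1), formula \eqref{E:Q'} gives $Q'=-(u-c_0)W$ with
\[
W[f]=\int_\T\big(K_+\alpha|\p_\theta Qf|^2+k^2K_-\beta|Qf|^2\big)d\theta .
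\]
By Lemmas \ref{L:reduction} and \ref{L:bifurcation}, $N(k)$ is the Morse index of $\CA-\CW$ on $X$. Equation \eqref{E:phi} says $\phi_v=Q\Pi v$, so the form \eqref{E:Morse} is $|v|_{L^2}^2-\CW[\Pi v]$. By \eqref{E:split}, it is the direct sum of $\CA-\CW$ and a positive form. This proves (1).

For (2), write $p=\mu+kf$ with $\mu\in\C$ and $f\in H^1(D)$ of mean zero. For $k>0$, problem \eqref{E:p} says that $(\mu,f)$ is in the kernel of
\[
G_k(c)\big((\mu,f),(\tilde\mu,g)\big)=\int_D\frac{\nabla f\cdot\nabla\bar g+(\mu+kf)\overline{(\tilde\mu+kg)}}{(U-c)^2}dy .
\]
This family is holomorphic in $c\in\C_+$ and norm continuous up to $k=0$. It is Fredholm, because it differs by a compact form from the $H^1$ product of $\mu+f$ and $(U-\bar c)^{-2}(\tilde\mu+g)$. As $|c|\to\infty$, $c^2G_0(c)$ converges to a coercive form, so the roots of $G_0$ are isolated. By assumption $(1,0)\in\ker G_0(c_*)$. Hence the index in any sufficiently small disc around $c_*$ is positive at $k=0$, and it remains so for small $k>0$.
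\hfill$\square$

\subsection{Laminar flows in ducts}

For the pipe we remove a small neighborhood of the maximum point of $U$, which leaves a monotone flow, and we use the freedom in the choice of the extension in Lemma \ref{L:neutral}.\\

\noindent$\bullet$ {\it Proof of Theorem \ref{T:laminar}.}
By \eqref{E:p}, spectral stability is preserved under $U\to aU+b$ with real $a\ne0$ and $b$. In case (1) we may thus assume $U=1$ on $\p D_1$ and $U=0$ on $\p D_0$. For this harmonic function of a convex ring, the sets $D_1\cup\{U\ge u\}$ are convex \cite{Le77}. Therefore $U_{\tau\tau}\le0$ and $U_{nn}=-U_{\tau\tau}=|U_{\tau\tau}|$. Theorem \ref{T:Rayleigh}(1) applies.

In case (2), $U$ is strictly concave and has a unique critical point, which we take as the origin. Replace $U$ by $\max U-U$, and write $\ep=\ep_0$. In Steps 1 and 2, $C$ and the implied constants are absolute.

{\it Step 1. The coefficients.} We have
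\[
U=(1+O(\ep))|y|^2,\quad\nabla U=2y+O(\ep|y|),\quad\nabla^2U=2I+O(\ep),\quad|y||\nabla^3U|\le\ep .
\]
In particular $|\nabla U|^2=(4+O(\ep))u$ on $\Gamma_u$, and $|\nabla n|\le C/|y|$. The difference $U_{nn}-U_{\tau\tau}$ involves only $\nabla^2U-2I$. It follows that
\be\label{E:pipe-1}
u\kappa_+=1+O(\ep),\qquad u^2|\kappa_+'|\le C,\qquad u|\kappa_-|+u^2|\kappa_-'|\le C\ep,\qquad \alpha^{-1}\le Cu\beta.
\ee
By the divergence theorem,
\be\label{E:pipe-2}
T(u):=\int_\T\beta\,d\theta=\int_{\Gamma_u}\frac{ds}{|\nabla U|}=\frac{1+O(\ep)}{4u}\int_{\{U<u\}}\Delta U\,dy=\pi+O(\ep).
\ee
So the length of $\Gamma_u$ is at most $C\sqrt u$.

{\it Step 2. The monotone flow $U$ in $D_\delta=\{y\in D\mid U>\delta\}$ is spectrally stable for all $\delta\in(0,u_+)$.}
Otherwise Theorem \ref{T:monotone}(1) gives a limiting neutral mode $(k,c)$ with $c\in(\delta,u_+)$. Let $\phi_0$ be as in Lemma \ref{L:neutral}, and let $E_0=q(c)[\phi_0]>0$ and $z=u-c$. We shall find an extension such that
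\be\label{E:pipe-3}
E(u)\le E_0\Big(1+\frac14\min\Big\{1,\frac{z^2}{c^2}\Big\}\Big),\qquad u\in[\delta,u_+].
\ee
Splitting the integral \eqref{E:J} at $u=0$ then gives $\CJ(\phi)\le E_0\big(-\frac1c+\frac14\cdot\frac3c\big)<0$, which contradicts Lemma \ref{L:neutral}.

For $u\in[\delta,u_+]$ with $|z|\le c/2$, \eqref{E:ab} and \eqref{E:pipe-1} show that $\alpha$ and $\beta$ are comparable with their values at $u=c$, and that $|\alpha''|\le C\alpha/c^2$ and $|\beta''|\le C\ep\beta/c^2$. The equation $q'(c)[\phi_0]=0$ and \eqref{E:pipe-1} give
\be\label{E:pipe-4}
\alpha(c)[\p_\theta\phi_0]\le C\ep E_0 .
\ee
By Taylor's formula,
\be\label{E:pipe-5}
q(u)[\phi_0]\le E_0(1+C\ep z^2/c^2),\qquad |z|\le c/2.
\ee
Fix a smooth $\chi:\R\to[0,1]$ supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$. Let
\[
\phi=\mu+\chi(z/c)(\phi_0-\mu),
\]
with $\mu\in\C$ to be chosen. For $|z|\le c/4$, \eqref{E:pipe-3} follows from \eqref{E:pipe-5}. For $|z|\ge c/4$, it suffices to show $E\le(1+C\ep^{1/4})E_0$. By \eqref{E:pipe-1},
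\be\label{E:pipe-6}
\alpha^{-1}[\phi']\le Cc^{-1}\beta(c)[\phi_0-\mu].
\ee

If $k^2c\ge\ep^{-1/2}$, take $\mu=0$. Then $q[\phi]\le(1+C\ep)E_0$ by \eqref{E:pipe-5}, and the right side of \eqref{E:pipe-6} is at most $CE_0/(k^2c)\le C\ep^{1/2}E_0$.

If $k^2c<\ep^{-1/2}$, let $\mu$ be the mean of $\phi_0$ with respect to $\beta(c,\theta)d\theta$. Then $k^2|\mu|^2T(c)\le E_0$. The Poincar\'e inequality on $\Gamma_c$ and \eqref{E:pipe-4} give
\[
\beta(c)[\phi_0-\mu]\le Cc\,\alpha(c)[\p_\theta\phi_0]\le C\ep cE_0 .
\]
Hence $\alpha^{-1}[\phi']+\alpha[\p_\theta\phi]\le C\ep E_0$. By the triangle inequality and \eqref{E:pipe-2},
\[
k\,\beta[\phi]^{\frac12}\le k|\mu|T(u)^{\frac12}+C(\ep k^2cE_0)^{\frac12}\le(1+C\ep^{\frac14})E_0^{\frac12}.
\]
In both cases \eqref{E:pipe-3} holds once $\ep$ is below an absolute constant.

{\it Step 3. The limit $\delta\to0$.} Fix $k>0$. Let $R$ and $R_\delta$ be the inverses of $k^2-\Delta$ with the Neumann condition in $D$ and $D_\delta$. On $L^2(D)$ define
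\[
Sf=Uf+2\nabla U\cdot\nabla Rf,\qquad S_\delta f=Uf+2\cdot\mathbf 1_{D_\delta}\nabla U\cdot\nabla R_\delta(f|_{D_\delta}).
\]
Both are compact perturbations of the multiplication by $U$, so their non-real spectra consist of isolated eigenvalues of finite multiplicity. Setting $f=(k^2-\Delta)p$ in \eqref{E:p} shows that their eigenvalues in $\C_+$ are the unstable modes in $D$ and $D_\delta$, respectively. Such eigenvalues persist under small perturbations in norm. By Step 2, it therefore suffices to prove $\|S_\delta-S\|\to0$.

Let $\omega_\delta=D\setminus D_\delta$, $p=Rf$, and $w=R_\delta(f|_{D_\delta})-p$ in $D_\delta$. The sets $\delta^{-1/2}\omega_\delta$ converge smoothly to an ellipse. Hence $w$ has an extension to $D$ with $|w|_{H^1(D)}\le C|w|_{H^1(D_\delta)}$, uniformly for small $\delta$. To construct it, subtract the mean of $w$ over $\omega_{2\delta}\setminus\omega_\delta$, extend at unit scale, and add the mean back. Testing the equations for $R_\delta(f|_{D_\delta})$ and $p$ with $w$, we obtain
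\[
\int_{D_\delta}\big(|\nabla w|^2+k^2|w|^2\big)dy=\int_{\omega_\delta}\big(\nabla p\cdot\nabla\bar w+k^2p\bar w-f\bar w\big)dy\le C|\omega_\delta|^{\frac14}|f|_{L^2}|w|_{H^1(D)}.
\]
Here we used $|p|_{W^{1,4}}\le C|f|_{L^2}$ and $H^1(D)\subset L^4(D)$. So $|w|_{H^1(D_\delta)}\le C\delta^{1/4}|f|_{L^2}$. Since also $|\nabla U|\le C\sqrt\delta$ on $\omega_\delta$, we conclude that $\|S_\delta-S\|\le C\delta^{1/4}$, with $C$ independent of $\delta$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ABBH01} P.~Andersson, L.~Brandt, A.~Bottaro, and D.~S. Henningson. On the breakdown of boundary layer streaks. {\em J. Fluid Mech.}, 428:29--60, 2001.

\bibitem{BM99} N.~J. Balmforth and P.~J. Morrison. A necessary and sufficient instability condition for inviscid shear flow. {\em Stud. Appl. Math.}, 102:309--344, 1999.

\bibitem{BG62} G.~K. Batchelor and A.~E. Gill. Analysis of the stability of axisymmetric jets. {\em J. Fluid Mech.}, 14:529--551, 1962.

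\bibitem{De19} K.~Deguchi. Inviscid instability of a unidirectional flow sheared in two transverse directions. {\em J. Fluid Mech.}, 874:979--994, 2019.

\bibitem{DHD24} K.~Deguchi, M.~Hirota, and T.~Dowling. A sufficient condition for inviscid shear instability: hurdle theorem and its application to alternating jets. {\em arXiv:2401.08027}, 2024.

\bibitem{Ec63} C.~Eckart. Extension of Howard's circle theorem to adiabatic jets. {\em Phys. Fluids}, 6:1042--1047, 1963.

\bibitem{EP75} T.~Ellingsen and E.~Palm. Stability of linear flow. {\em Phys. Fluids}, 18:487--488, 1975.

\bibitem{Fj50} R.~Fj\o rtoft. Application of integral theorems in deriving criteria of stability for laminar flows and for the baroclinic circular vortex. {\em Geofys. Publ.}, 17(6), 1950.

\bibitem{GGK90} I.~Gohberg, S.~Goldberg, and M.~A. Kaashoek. {\em Classes of Linear Operators, Vol. I}. Birkh\"auser, Basel, 1990.

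\bibitem{GS71} I.~C. Gohberg and E.~I. Sigal. An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e. {\em Math. USSR-Sb.}, 13:603--625, 1971.

\bibitem{HH91} P.~Hall and N.~J. Horseman. The linear inviscid secondary instability of longitudinal vortex structures in boundary layers. {\em J. Fluid Mech.}, 232:357--375, 1991.

\bibitem{HMH14} M.~Hirota, P.~J. Morrison, and Y.~Hattori. Variational necessary and sufficient stability conditions for inviscid shear flow. {\em Proc. R. Soc. A}, 470:20140322, 2014.

\bibitem{Ho68} L.~M. Hocking. Long wavelength disturbances to non-planar parallel flow. {\em J. Fluid Mech.}, 31:625--634, 1968.

\bibitem{How61} L.~N. Howard. Note on a paper of John W. Miles. {\em J. Fluid Mech.}, 10:509--512, 1961.

\bibitem{Le77} J.~L. Lewis. Capacitary functions in convex rings. {\em Arch. Rational Mech. Anal.}, 66:201--224, 1977.

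\bibitem{Li11} Y.~C. Li. Stability criteria of 3D inviscid shears. {\em Quart. Appl. Math.}, 69, 2011.

\bibitem{Lin03} Z.~Lin. Instability of some ideal plane flows. {\em SIAM J. Math. Anal.}, 35:318--356, 2003.

\bibitem{Lin05} Z.~Lin. Some recent results on instability of ideal plane flows. {\em Contemp. Math.}, 371:217--229, 2005.

\bibitem{LZ23} X.~Liu and C.~Zeng. On the spectra of the gravity water waves linearized at monotone shear flows. {\em arXiv preprint}, 2023.

\bibitem{Pe60} O.~Penrose. Electrostatic instabilities of a uniform non-Maxwellian plasma. {\em Phys. Fluids}, 3:258--265, 1960.

\bibitem{Ray1880} Lord Rayleigh. On the stability, or instability, of certain fluid motions. {\em Proc. London Math. Soc.}, 11:57--70, 1880.

\bibitem{Ray1892} Lord Rayleigh. On the question of the stability of the flow of fluids. {\em Phil. Mag.}, 34:59--70, 1892.

\bibitem{RS64} M.~N. Rosenbluth and A.~Simon. Necessary and sufficient condition for the stability of plane parallel inviscid flow. {\em Phys. Fluids}, 7:557--558, 1964.

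\bibitem{To35} W.~Tollmien. Ein allgemeines Kriterium der Instabilit\"at laminarer Geschwindigkeitsverteilungen. {\em Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.}, 50:79--114, 1935.

\bibitem{UN06} M.~Uhlmann and M.~Nagata. Linear stability of flow in an internally heated rectangular duct. {\em J. Fluid Mech.}, 551:387--404, 2006.

\bibitem{Wa97} F.~Waleffe. On a self-sustaining process in shear flows. {\em Phys. Fluids}, 9:883--900, 1997.

\end{thebibliography}
\end{document}
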